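\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\br}{\mathrm{br}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
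\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{Holomorphic differentials and Riemann--Roch spaces of $\ZZ/p\times\ZZ/p$ covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$, and let $X\to Y$ be a Galois cover of smooth projective curves over $k$ with group $G\cong\ZZ/p\times\ZZ/p$. For $p=2$, we decompose the holomorphic differentials of $X$, and the Riemann--Roch space of every non-special $G$-invariant divisor, into indecomposable $kG$-modules, with no hypothesis on $Y$ or on the ramification. For odd $p$, where $kG$ is wild, we do the same under a local condition, which we show to be necessary for our list of modules to suffice. The summands are explicit and have unbounded dimension. For an arbitrary cover with an arbitrary $p$-group, we show that the multiplicities of the summands contributed by a branch point can be read off from the Hilbert function of a trace ideal in two variables.
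\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $X$ be a smooth projective irreducible curve over an algebraically closed field $k$, with a faithful right action of a finite group $G$. The space $\HH^0(X,\Omega_{X/k})$ of holomorphic differentials is a left $kG$-module, and so is $\HH^0(X,\OO_X(D))$ for each $G$-invariant divisor $D$. The problem of decomposing such modules into indecomposable ones goes back to Hecke \cite{Hecke}. Chevalley and Weil \cite{CW} treated the holomorphic differentials when $\#G$ is invertible in $k$.

From now on $k$ has characteristic $p>0$ and $G$ is a $p$-group. The known results restrict the group or the ramification; see \cite{VM,Kani,RVM,Kock,BCK,BW,BBG}. In particular, groups with cyclic Sylow $p$-subgroups are treated in \cite{BCK} for differentials and in \cite{BW} for Riemann--Roch spaces. Two lines of work are closest to ours.

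Bleher and Camacho \cite{BC} considered Klein four covers in characteristic two that are ramified and have only totally ramified branch points. They decomposed $\HH^0(X,\Omega_{X/k})$ when $X/G=\mathbb{P}^1_k$, and for other base curves under further conditions at each branch point \cite[Theorems 1.1 and 1.2]{BC}. They found summands of arbitrarily large dimension, and asked whether new summands appear over other base curves.

Garnek \cite{G2} split $\HH^0(X,\Omega_{X/k})$ into a global part and local parts, provided that the inertia groups are normal and that $k(X)$ contains a ``magical element.'' For Klein four covers with such an element, this reduces the problem to \cite{BC}. In \cite{G3} he decomposed the differentials of the $\ZZ/p\times\ZZ/p$ covers $u^p-u=\zeta^m$, $z^p-z=\alpha\zeta^m$. There, as in \cite{RVM}, all summands have dimension less than $\#G$, and he asked whether the dimensions of summands are unbounded in general.

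Our aim is to extend the main theorems of \cite{BC} to all Klein four covers, to all $G$-invariant divisors $D$ that are \emph{non-special}, meaning that $\HH^1(X,\OO_X(D))=0$, and to odd primes. This includes the polydifferentials $\HH^0(X,\Omega_{X/k}^{\otimes\nu})$ for $\nu\ge2$ and $g(X)\ge 2$. For odd $p$ the group algebra of $\ZZ/p\times\ZZ/p$ is wild, so there is no list of indecomposable modules to appeal to. We address two questions:
\begin{enumerate}
\item Which modules replace the Klein four modules of \cite{BC} for general $p$, and for which covers do they suffice?
\item What determines the multiplicities when nothing is assumed about the cover or the $p$-group?
\end{enumerate}

Our method is to pass to fractional ideals in the completed local rings, and to study the algebra of those endomorphisms of the socle that extend to the whole module. This algebra contains a nilpotent operator with a single Jordan block, which makes its idempotents accessible.

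For $G\cong\ZZ/p\times\ZZ/p$, call $\pi:X\to Y=X/G$ \emph{linear} if, for each point $x$ fixed by $G$, the completion of $k(X)$ at $x$ contains an element $w$ such that $p\nmid\ord_x(w)$ and $g(w)-w$ is $G$-invariant for all $g\in G$. In Definition \ref{def:U} we write down a module $U_\lambda(h)$ for each $\lambda\in k\cup\{\infty\}$ and each finite non-decreasing sequence $h$ in $\{1,\ldots,p^2\}$. The answer to Question (1) is as follows (the formulas are in Theorems \ref{thm:main}, \ref{thm:klein} and \ref{thm:U}).

\begin{theorem}
\label{thm:A}
Let $\pi:X\to Y$ be a Galois cover with group $G\cong\ZZ/p\times\ZZ/p$.
\begin{itemize}
\item[(i)] If $p=2$, then $\pi$ is linear.
\item[(ii)] If $\pi$ is linear, then $\HH^0(X,\Omega_{X/k})$ and $\HH^0(X,\OO_X(D))$, for every non-special $G$-invariant $D$, have explicit decompositions into indecomposable modules. These depend only on $g(Y)$, the coefficients of $D$, the ramification groups, and a pair $(\lambda_y,\delta_y)$ at each totally ramified point $y$. Every summand has the form $U_\lambda(h)$, except for at most one summand of $\HH^0(X,\Omega_{X/k})$, which depends only on the inertia groups.
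\item[(iii)] If $\pi$ is not linear, then for some non-special $G$-invariant $D$ the module $\HH^0(X,\OO_X(D))$ is not a direct sum of modules $U_\lambda(h)$.
\end{itemize}
For every $p$, the holomorphic differentials of linear covers have indecomposable summands of arbitrarily large dimension.
\end{theorem}

The last statement answers Garnek's question for the Hodge cohomology of $\ZZ/p\times\ZZ/p$ covers. Linearity is a form of the condition under which Elder \cite{Elder} constructed Galois scaffolds. The local basis in \S\ref{s:linear} adapts his construction, and part (i) is essentially known from \cite{Elder} and \cite{BC}.

We now turn to Question (2) (see Proposition \ref{prop:global} and Theorem \ref{thm:hilbert} for details).

\begin{theorem}
\label{thm:B}
Let $G$ be any finite $p$-group and let $X\to Y$ be any $G$-cover. Let $C\ne0$ be the module over the inertia group that a branch point contributes, by induction to $G$, to the holomorphic differentials or to a non-special Riemann--Roch space. Let $N$ be the dimension of its socle, and let $\eta$ be the Hilbert function of the trace ideal $(\ref{eq:ideal})$. Then $C$ has exactly $\eta(N-1)$ indecomposable summands, and for $j\ge1$ exactly
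$$\eta(N+j-2)-2\eta(N+j-1)+\eta(N+j)$$
isomorphism classes occur in $C$ with multiplicity $j$.
\end{theorem}

We also obtain the dimensions of these summands. In this generality we do not obtain normal forms for them, nor do we decide when summands from different branch points are isomorphic. In particular, a closed formula for non-linear $\ZZ/p\times\ZZ/p$ covers with $p$ odd is not achieved here.

\medskip

In \S\ref{s:general} we reduce to local modules and prove Theorem \ref{thm:B}. In \S\ref{s:linear} we prove Theorem \ref{thm:A}, and in \S\ref{s:klein} we write out the case $p=2$. The modules $U_\lambda(h)$ are decomposed and classified in \S\ref{s:app}, which is independent of the other sections.

\section{$p$-group covers in characteristic $p$}
\label{s:general}

\begin{assume}
\label{ass:general}
The field $k$ is algebraically closed of characteristic $p$, and $\pi:X\to Y$ is a Galois cover of smooth projective irreducible curves over $k$ whose group $G$ is a $p$-group. Let $Y_\br$ be the set of branch points. For each closed point $y\in Y$ fix a point $x$ above it, with inertia group $G_y$ of order $q_y$ and different exponent $d_y$.
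\end{assume}

Recall that free, projective and injective $kG$-modules are the same, in any dimension. The socle of a module $W$ is $W^G$, and $W$ has a non-zero free summand if and only if $\Tr=\sum_g g$ does not annihilate it. By the Krull--Schmidt--Azumaya theorem, two finite-dimensional modules without free summands are isomorphic if they become so after adding free modules of any rank. We write $\Syz(W)$ for the kernel of a projective cover of $W$. It is indecomposable if $W$ is indecomposable and not free.

\begin{nota}
\label{not:local}
Fix $y$, and write $I=G_y$, $q=q_y$ and $d=d_y$. Let $L$ and $K=k((t))$ be the completed function fields at $x$ and $y$, let $\OO_K=k[[t]]$, and let $\PP$ be the valuation ideal of $L$. For $n\in\ZZ$ put
$$s_0=-\lfloor n/q\rfloor,\qquad s_1=\lfloor (d-n)/q\rfloor,\qquad N=s_1-s_0 .$$
Then $(\PP^{-n})^I=t^{s_0}\OO_K$, and $\Tr(\PP^{-n})=t^{s_1}\OO_K$ by \cite[III, \S3]{Serre}. Choose $\xi\in\PP^{-n}$ with $\Tr(\xi)=t^{s_1}$, and define
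$$F=\OO_K[I]\,\xi,\qquad C_y(n)=\PP^{-n}/F .$$
\end{nota}

For $n=d+1$ this quotient appears in \cite{G2}.

\begin{lemma}
\label{lem:local}
The $kI$-module $F$ is free, and $\PP^{-n}\cong C_y(n)\oplus F$. The module $C_y(n)$ has no free summand, its socle is $t^{s_0}\OO_K/t^{s_1}\OO_K$, and its dimension is $qs_1+n-d/2$. Its isomorphism class depends only on $y$ and on $n$ modulo $q$.
\end{lemma}

\begin{proof}
The regular representation of $I$ is unipotent, so $\det(gh^{-1}\xi)_{g,h\in I}=\Tr(\xi)^q\neq0$. Hence $F$ is free over $\OO_K[I]$, and its discriminant has valuation $2qs_1$. That of $\PP^{-n}$ has valuation $d-2n$, which gives the dimension. Being injective, $F$ splits off. The equalities $F^I=t^{s_1}\OO_K=\Tr(\PP^{-n})$ give the socle and show that $\Tr$ annihilates $C_y(n)$. The last statement follows since $t\,\PP^{-n}=\PP^{q-n}$.
\end{proof}

Let $B=Y_\br$ if $\pi$ is ramified, and let $B$ consist of one point of $Y$ otherwise. Let $\Delta$ be the kernel of the sum of the augmentation maps $\bigoplus_{y\in B}k[G/G_y]\to k$. Let $\gamma$ be the minimal number of generators of the quotient of $G$ by the subgroup generated by all inertia groups.

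Part (ii) of the next result is a version of the decomposition in \cite{G2}, without the hypotheses made there. The residue sequence in its proof is also used in \cite{Kani,Kock}.

\begin{proposition}
\label{prop:global}
Under Assumption $\ref{ass:general}$, the following hold.
\begin{itemize}
\item[(i)] Let $D$ be a non-special $G$-invariant divisor, with coefficient $n_y$ at the points above $y$. Then
$$\HH^0(X,\OO_X(D))\cong\bigoplus_{y\in Y_\br}\Ind_{G_y}^GC_y(n_y)\;\oplus\;kG^{\oplus f(D)},\qquad f(D)=1-g(Y)+\sum_{y\in Y}\left\lceil\frac{n_y-d_y}{q_y}\right\rceil .$$
\item[(ii)] We have $\HH^0(X,\Omega_{X/k})\cong\bigoplus_{y\in Y_\br}\Ind_{G_y}^GC_y(d_y+1)\;\oplus\;\Syz(\Delta)\;\oplus\;kG^{\oplus(g(Y)-\gamma)}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $B'=B\cup\pi(\operatorname{supp}D)$ and $X'=X-\pi^{-1}(B')$. Since $X'$ is affine and $G$ acts freely on it, $\OO_X(X')$ contains an element of trace $1$. By Higman's criterion, applied to multiplication by this element, every $\OO_X(X')$-module with a compatible $G$-action is free over $kG$. As $D$ is non-special, there is an exact sequence
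$$0\to\HH^0(X,\OO_X(D))\to\OO_X(X')\oplus\bigoplus_{y\in B'}\Ind_{G_y}^G\PP_y^{-n_y}\to\bigoplus_{y\in B'}\Ind_{G_y}^GL_y\to0 .$$
Its last term and $\OO_X(X')$ are free. So it splits, and Lemma \ref{lem:local} gives the isomorphism up to free summands. By the same lemma and the Riemann--Hurwitz formula,
$$\sum_{y\in Y}[G:G_y]\dim_kC_y(n_y)=\deg D+1-g(X)-f(D)\cdot\#G .$$
By Riemann--Roch, the free part has rank $f(D)$.

(ii) Let $R=\pi^{-1}(B)$ as a reduced divisor, and let $W=\HH^0(X,\Omega_{X/k}(R))$. Taking residues gives a surjection $W\to\Delta$ with kernel $\HH^0(X,\Omega_{X/k})$. By the residue theorem it factors through $\HH^0(X-R,\Omega_{X/k})$, which is free as above. It therefore lifts to a projective cover $P\to\Delta$. Both projections from the fiber product $W\times_\Delta P$ split, so
$$\HH^0(X,\Omega_{X/k})\oplus P\cong W\oplus\Syz(\Delta).$$
Apply (i) to $D=\operatorname{div}(\pi^*\omega)+R$, where $\omega\ne0$ is a rational differential on $Y$. Then $n_y\equiv d_y+1\bmod q_y$ for $y\in B$, and $f(D)=g(Y)-1+\#B$. Finally, the exact homology sequence
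$$\bigoplus_{y\in B}G_y^{\mathrm{ab}}\otimes k\to G^{\mathrm{ab}}\otimes k\to\Delta_G\to k^B\to k\to0$$
shows that $P$ has rank $\dim_k\Delta_G=\#B-1+\gamma$.
\end{proof}

Induction from a subgroup of a $p$-group preserves indecomposability over $k$, by Green's theorem \cite{Green}. We are thus led to decompose the modules $C_y(n)$.

\begin{nota}
\label{not:ideal}
In Notation \ref{not:local}, let $I$ act diagonally on $L\otimes_kL$. Define the ideal
\begin{equation}
\label{eq:ideal}
\mathfrak a=\bigl\{Q\in k[z_1,z_2]\;:\;(t^{s_0}\otimes t^{-s_1})\,Q(t\otimes1,1\otimes t)\in\Tr(\PP^{-n}\otimes_k\PP^{n-d})\bigr\}.
\end{equation}
With $\mathfrak n=(z_1,z_2)$, its Hilbert function is $\eta(i)=\dim_k(\mathfrak a+\mathfrak n^i)/(\mathfrak a+\mathfrak n^{i+1})$.

Following the filtration method of \cite{BCK,BC}, choose two-sided ideals $kI=\mathfrak b_0\supset\cdots\supset\mathfrak b_q=0$ with one-dimensional quotients, and elements $f_a\in\mathfrak b_a-\mathfrak b_{a+1}$. For $0\le a<q$, define $c_a\in\ZZ$ by
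$$t^{c_a}\OO_K=\{f_az\;:\;z\in\PP^{-n},\ \mathfrak b_{a+1}z=0\}.$$
\end{nota}

The next proof uses the action of the invariant $t$ on multiplicity spaces. Symonds \cite{Symonds} uses the action of the invariants in a similar way for graded rings.

\begin{theorem}
\label{thm:hilbert}
Suppose $N\ge1$, and let $\mu_U$ be the multiplicity of the indecomposable module $U$ in $C_y(n)$.
\begin{itemize}
\item[(i)] For all $j\ge0$, we have $\eta(N-1+j)=\sum_U\max(\mu_U-j,0)$.
\item[(ii)] Call $i,i'\in\{0,\ldots,N-1\}$ equivalent if $z_1^iz_2^{N-1-i}-z_1^{i'}z_2^{N-1-i'}\in\mathfrak a+\mathfrak n^N$. Then $C_y(n)$ is a direct sum of indecomposable modules indexed by the equivalence classes $\Sigma$. The summand for $\Sigma$ has a socle of dimension $\#\Sigma$, and its dimension is $\sum_{i\in\Sigma}\#\{a:c_a\le s_0+i\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $C=C_y(n)$, let $V$ be its socle, and let $A$ be the image of $E=\End_{kI}(C)$ in $\End_k(V)$. For $\varphi\in A$ and $0\le i,i'<N$, let $\varphi_{i',i}$ be the coefficient of $t^{s_0+i'}$ in $\varphi(t^{s_0+i})$.

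We first identify the dual space $A^*$. Let $F'$ be the dual lattice of $F$ for the trace form. It is free over $kI$, and it contains the dual $\PP^{n-d}$ of $\PP^{-n}$. The $I$-invariant pairing $\Res(\Tr(zz')\,dt)$ identifies $F'/\PP^{n-d}$ with $C^*$. Since $F\otimes_k\PP^{n-d}$ and $C\otimes_kF'$ are free, we obtain in Tate cohomology
$$\widehat\HH^0(I,\PP^{-n}\otimes_k\PP^{n-d})\cong\widehat\HH^0(I,C\otimes_k\PP^{n-d})\cong\widehat\HH^{-1}(I,C\otimes_kC^*)\subseteq(C\otimes_kC^*)_I=E^* .$$
Let $f\in t^{s_0}\OO_K$ and $f'\in(\PP^{n-d})^I=t^{-s_1}\OO_K$. Write $f'=\Tr(\xi')$ with $\xi'\in F'$. Then $f\otimes f'=\Tr(f\otimes\xi')$, so the class of $f\otimes f'$ on the left corresponds to the class of $f\otimes\xi'$ on the right. Its value on an element of $E$ with restriction $\varphi\in A$ is
$$\Res\bigl(\Tr(\varphi(f)\xi')\,dt\bigr)=\Res\bigl(\varphi(f)f'\,dt\bigr).$$
Thus $\mathfrak a$ is the kernel of the surjection $k[z_1,z_2]\to A^*$ that vanishes on $(z_1^N,z_2^N)$ and is given by
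\begin{equation}
\label{eq:dual}
z_1^iz_2^{N-1-i'}\longmapsto(\varphi\mapsto\varphi_{i',i})\qquad(0\le i,i'<N).
\end{equation}
For $j\ge-1$, let $A^{(j)}$ consist of all $\varphi\in A$ with $\varphi_{i',i}=0$ whenever $i-i'>j$. By (\ref{eq:dual}), this is the annihilator of $\mathfrak n^{N+j}$. Hence
\begin{equation}
\label{eq:eta}
\eta(N-1+j)=\dim_kA^{(j)}/A^{(j-1)}\qquad\mbox{for }j\ge0 .
\end{equation}

The kernel of $E\to A$ contains no non-zero idempotent, so it lies in $\rad E$. Therefore $A/\rad A\cong\prod_U\operatorname{Mat}_{\mu_U}(k)$. Since $A$ contains multiplication by $t$, every $A$-submodule of $V$ has the form $t^iV$. So the matrices of $A$ are block lower triangular, and the diagonal blocks give the action on the composition factors of $V$. Every simple $A$-module $W$ occurs among these, because $V$ is faithful.

An entry $\varphi_{i',i}$ with $i\ge i'$ vanishes unless it lies in a diagonal block. Hence $\varphi\in A^{(j)}$ if and only if $\varphi(t^iW)\subseteq t^{i-j}W$ for all simple $W$ and all $i\ge\max(j,0)$. This condition depends only on the isomorphism class of $W$, since $t\in A$. Moreover, $t$ acts on $W$ with a single Jordan block, and $A$ maps onto the product of the algebras $\End_k(W)$ over all isomorphism classes. So the dimension in (\ref{eq:eta}) is the sum, over all $U$, of the length of the $j$-th superdiagonal of a square matrix of size $\mu_U$. This proves (i).

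The diagonals of the triangular matrices in $A^{(0)}$ form a unital subalgebra of $k^N$. Such a subalgebra consists of all functions constant on the parts of a partition. By (\ref{eq:dual}) the parts are the classes $\Sigma$, and by (\ref{eq:eta}) there are $\eta(N-1)$ of them. Lift their indicator functions to a complete set of orthogonal idempotents $\epsilon_\Sigma$ in the preimage of $A^{(0)}$ in $E$. By (i) with $j=0$, the non-zero summands $\epsilon_\Sigma C$ must be indecomposable.

The rank of $\epsilon_\Sigma$ on $t^iV$ is the number of $i'\in\Sigma$ with $i'\ge i$. Finally, the kernels of the ideals $\mathfrak b_a$ form an $E$-stable filtration of $C$, and $f_a$ maps the $a$-th quotient $E$-isomorphically onto $t^{c_a-s_0}V$. Adding the ranks of $\epsilon_\Sigma$ on these quotients proves (ii).
\end{proof}

Theorem \ref{thm:B} follows from Theorem \ref{thm:hilbert}(i) by taking $j=0$ and by taking second differences.

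\section{Covers with group $\ZZ/p\times\ZZ/p$}
\label{s:linear}

In this section $G=\langle\sigma,\tau\rangle\cong\ZZ/p\times\ZZ/p$. We use Notation \ref{not:ST} and Definition \ref{def:U}.

\begin{remark}
\label{rem:jumps}
Let $y$ be totally ramified, and let $\varpi$ be a uniformizer of $L$. For $g\ne1$ put $i(g)=\ord_x(g\varpi-\varpi)-1$. Expanding $z\in L^\times$ in powers of $\varpi$ gives
\begin{equation}
\label{eq:shift}
\ord_x((g-1)z)\ge\ord_x(z)+i(g),\quad\mbox{with equality if }p\nmid\ord_x(z).
\end{equation}
Write the least and greatest values of $i(g)$ as $m_y$ and $m_y+p(M_y-m_y)$. If $i(\rho)=m_y$, then $L/L^{\langle\rho\rangle}$ has jump $m_y$, and transitivity of the different shows that $L^{\langle\rho\rangle}/K$ has jump $M_y$.

The jump $j$ of a ramified cyclic extension of degree $p$ is prime to $p$. For each generator $g$ of its group, the extension contains an element $u$ of valuation $-j$ with $g(u)=u+1$ (see \cite[Proposition 3.7.8]{St}). In particular, $m_y\le M_y$ are integers prime to $p$.
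\end{remark}

\begin{definition}
\label{def:linear}
A totally ramified point $y$ is \emph{linear} if there is $w\in L^\times$ with $p\nmid\ord_x(w)$ and $(g-1)w\in K$ for all $g\in G$. The cover is \emph{linear} if all its totally ramified points are.
\end{definition}

\begin{lemma}
\label{lem:two}
If $p=2$, then every totally ramified point is linear.
\end{lemma}

\begin{proof}
Let $u,z$ be Artin--Schreier generators of two distinct quadratic subextensions of $L/K$. Each $g-1$ maps $K+Ku+Kz$ into $K$. The integral elements of this space have a three-dimensional image in $\PP^0/\PP^4$. So they take three of the valuations $0,1,2,3$, and one of these is odd.
\end{proof}

\begin{nota}
\label{not:invariants}
Let $y\in Y_\br$ and $n\in\ZZ$.
\begin{itemize}
\item[(a)] Suppose $y$ is totally ramified and linear, and fix any $w$ as in Definition \ref{def:linear}. The map $\theta:G\to K$, $\theta(g)=(g-1)w$, is additive, and it is injective by (\ref{eq:shift}). Let $\lambda_y\in k\cup\{\infty\}$ be the value of $\theta(\tau)/\theta(\sigma)$ at $y$. With $\rho,\rho',\lambda_0$ attached to $\lambda_y$ as in Notation \ref{not:ST}, write
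$$\theta(\rho')/\theta(\rho)=\lambda_0+b,\qquad\delta_y=\ord_y(b)\in\ZZ^+\cup\{\infty\}.$$
For $s\in\ZZ$, put $h(s)=\#\{(i,j):0\le i,j<p,\ ipM_y+jm_y\le n+p^2s\}$.
\item[(b)] Suppose $q_y=p$, and let $m_y$ be the jump. Let $\lambda_y\in\FF_p\cup\{\infty\}$ be the element for which $G_y=\langle\rho'\rangle$. Put $\delta_y=\infty$ and $h(s)=p\cdot\#\{j:0\le j<p,\ jm_y\le n+ps\}$.
\end{itemize}
In both cases, let $c$ run over the cosets of $\delta_y\ZZ$ in $\ZZ$, taken to be single integers if $\delta_y=\infty$. Let $h^c$ be the finite sequence obtained from $(h(s))_{s\in c}$ by deleting all terms equal to $0$ or $p^2$. Define
$$W_y(n)=\bigoplus_cU_{\lambda_y}(h^c).$$
\end{nota}

\begin{proposition}
\label{prop:model}
In both cases of Notation $\ref{not:invariants}$, we have $\Ind_{G_y}^GC_y(n)\cong W_y(n)$.
\end{proposition}

\begin{proof}
We drop the index $y$ and begin with case (a). Divide $w$ by $\theta(\rho)$. Then $\theta(\rho)=1$ and $\theta(G)\subseteq\OO_K$, so (\ref{eq:shift}) gives $i(\rho)=m=-\ord_x(w)$. By Remark \ref{rem:jumps} there is $u\in L^{\langle\rho\rangle}$ with $\rho'(u)=u+1$ and $\ord_x(u)=-pM$. For $0\le i,j<p$, the valuations $-ipM-jm$ of the monomials $u^iw^j$ are distinct modulo $p^2$. So these monomials form a $K$-basis of $L$, and the valuation of a linear combination is the least valuation of its terms.

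Let $\partial_u,\partial_w$ be the $K$-linear operators on $L$ that formally differentiate these monomials. They commute, have $p$-th power zero, and strictly increase valuations. With $\Exp(z)=\sum_{a<p}z^a/a!$, Taylor's formula gives
$$\rho=\Exp(\partial_w),\qquad\rho'=\Exp(\partial_u)\Exp((\lambda_0+b)\partial_w).$$
Since $\log\Exp(z)\equiv z\bmod z^p$, we get $T=\partial_w$. Moreover, $\log\rho'$ is a polynomial in $\partial_u,\partial_w$ over $\OO_K$ that reduces to $(\lambda_0+b)\partial_w$ modulo $\partial_u$, and in which $\partial_u$ has coefficient $1$. Therefore
$$\Theta:=S-bT=\partial_u\,\varepsilon,\qquad\mbox{where }\varepsilon\in1+(\partial_u,\partial_w)\OO_K[\partial_u,\partial_w].$$
In particular, $\Theta^p=0$ and $\varepsilon$ preserves valuations. The elements $e_{i,j}=\Theta^{p-1-i}T^{p-1-j}(u^{p-1}w^{p-1})$ thus satisfy
\begin{equation}
\label{eq:scaffold}
\ord_x(e_{i,j})=-ipM-jm,\qquad Te_{i,j}=e_{i,j-1},\qquad Se_{i,j}=e_{i-1,j}+b\,e_{i,j-1},
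\end{equation}
where terms with a negative index are zero.

Let $s'$ be the least integer with $h(s')=p^2$. The lattice $\bigoplus_{i,j}t^{s'}\OO_Ke_{i,j}\subseteq\PP^{-n}$ is free over $\OO_K[G]$, with generator $t^{s'}e_{p-1,p-1}$. It contains $S^{p-1}T^{p-1}\PP^{-n}=\Tr(\PP^{-n})$. Hence the quotient of $\PP^{-n}$ by this lattice is isomorphic to $C_y(n)$.

If $\delta=\infty$, put $t_s=t^s$. Otherwise put $t_s=t^ab^r$ for $s=a+r\delta$ with $0\le a<\delta$, so that $bt_s=t_{s+\delta}$. The quotient has a $k$-basis consisting of the elements $t_se_{i,j}$ with $s<s'$ and $ipM+jm\le n+p^2s$. Since $ipM+jm$ increases strictly with $pi+j$, the last inequality is equivalent to $pi+j<h(s)$. By (\ref{eq:scaffold}), the basis elements with $s\in c$ span a submodule isomorphic to $U_\lambda(h^c)$.

In case (b), choose $u$ with $\rho'(u)=u+1$ and $\ord_x(u)=-m$. Then $S=\log\rho'$ acts as $\partial_u$ on the $K$-basis $1,u,\ldots,u^{p-1}$ of $L$. The same argument, with the elements $t^su^j$, shows that $C_y(n)$ is the direct sum of the modules $k[S]/(S^{h(s)/p})$ with $0<h(s)<p^2$. Finally, $k[S]/(S^a)$ induces to $kG/(S^a)\cong U_\lambda(pa)$.
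\end{proof}

It remains to decompose $\Delta$. Let $\mathcal H$ be the set of inertia groups that are maximal under inclusion, so that $\mathcal H=\{1\}$ if $\pi$ is \'etale. Choose $B_0\subseteq B$ such that $y\mapsto G_y$ is a bijection $B_0\to\mathcal H$, and put
$$\Delta_0=\ker\Bigl(\bigoplus_{H\in\mathcal H}k[G/H]\to k\Bigr),\qquad Z=\Syz(\Delta_0).$$

\begin{lemma}
\label{lem:Z}
If $\pi$ has a totally ramified point, then $Z=0$. Otherwise $Z$ is indecomposable.
\end{lemma}

\begin{proof}
The first statement is clear. In the other cases $\Delta_0$ is non-zero and is annihilated by $\Tr$, so it suffices to show that it is indecomposable. If $\#\mathcal H=1$, then its socle is simple.

Suppose $\#\mathcal H\ge2$. Then every $H\in\mathcal H$ has order $p$, and the socle of $\Delta_0$ is the sum $k^{\mathcal H}$ of the socles of the modules $k[G/H]$. For $f\in\mm$ we have
$$f^{p-1}\Delta_0=\Bigl\{\bigl(l_H(f)^{p-1}a_H\bigr)_H\;:\;a_H\in k,\ \sum_Ha_H=0\Bigr\}\subseteq k^{\mathcal H},$$
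where $l_H$ is a linear form on $\mm/\mm^2$ whose kernel is spanned by $g-1$ for $1\ne g\in H$. These elements $f=g-1$ give all coordinate hyperplanes. A general $f$ gives a hyperplane containing no coordinate axis. An endomorphism of $\Delta_0$ preserves all these hyperplanes, so it acts on the socle as a scalar. Hence $0$ and $1$ are the only idempotent endomorphisms.
\end{proof}

\begin{theorem}
\label{thm:main}
Suppose $\pi$ is linear. For every non-special $G$-invariant divisor $D$,
\begin{equation}
\label{eq:mainD}
\HH^0(X,\OO_X(D))\cong\bigoplus_{y\in Y_\br}W_y(n_y)\;\oplus\;kG^{\oplus f(D)} .
\end{equation}
Moreover,
\begin{equation}
\label{eq:mainO}
\HH^0(X,\Omega_{X/k})\cong\bigoplus_{y\in Y_\br}W_y(d_y+1)\;\oplus\bigoplus_{y\in B-B_0}U_{\lambda_y}(p^2-p^2/q_y)\;\oplus\;Z\;\oplus\;kG^{\oplus(g(Y)-\gamma)} .
\end{equation}
Cutting each sequence $h^c$ into its blocks $($Definition $\ref{def:link})$ turns these into decompositions into indecomposable modules.

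Conversely, if $\HH^0(X,\OO_X(D))$ is a direct sum of modules $U_\lambda(h)$ for every non-special $G$-invariant $D$, then $\pi$ is linear.
\end{theorem}

\begin{proof}
Propositions \ref{prop:global}(i) and \ref{prop:model} give (\ref{eq:mainD}). For $y\in B-B_0$, the augmentation of $k[G/G_y]$ factors through that of $k[G/H]$ for some $H\in\mathcal H$. Hence $\Delta\cong\Delta_0\oplus\bigoplus_{y\in B-B_0}k[G/G_y]$. Also
$$\Syz(k[G/G_y])\cong\Ind_{G_y}^G\rad(kG_y)\cong U_{\lambda_y}(p^2-p^2/q_y).$$
So (\ref{eq:mainO}) follows from Proposition \ref{prop:global}(ii). Indecomposability follows from Lemma \ref{lem:Z} and Theorem \ref{thm:U}.

For the converse, consider the following property of a $kG$-module $W$:
\begin{equation}
\label{eq:property}
W^G\cap\mm W=\mm\cdot\{z\in W:\mm^2z=0\}.
\end{equation}
It holds for a direct sum if and only if it holds for each summand. It holds for $U_\lambda(h)$, and so for $kG$, because $U_\lambda(h)$ is graded by $i+j$, with its socle in degree $0$ and with $S,T$ of degree $-1$.

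Let $y$ be totally ramified, and choose a non-special $G$-invariant $D$ with $n_y=m_y$. By Proposition \ref{prop:global}(i), property (\ref{eq:property}) holds for $C_y(m_y)$, and hence for $W=\PP^{-m_y}$. Take $\rho\in G$ with $i(\rho)=m_y$. Remark \ref{rem:jumps}, applied to $L/L^{\langle\rho\rangle}$, gives $1\in(\rho-1)W$. By (\ref{eq:property}), we can write $1=\sum_g(g-1)w_g$ with $w_g\in W$ and $\mm w_g\subseteq K$. Some term has valuation at most $0$. For that term, (\ref{eq:shift}) forces $\ord_x(w_g)=-m_y$, which is prime to $p$. So $y$ is linear.
\end{proof}

\begin{remark}
\label{rem:nonlinear}
In Notation \ref{not:invariants}(a), equation (\ref{eq:shift}) gives $M_y=m_y+p\delta_y$ if $\lambda_y\in\FF_p\cup\{\infty\}$, and $M_y=m_y$ otherwise. So for odd $p$ the cover $u^p-u=\zeta$, $z^p-z=\zeta^2$ of the $\zeta$-line is not linear.
\end{remark}

The next example produces large summands for every $p$. We write $a^\ell$ for $\ell$ consecutive terms equal to $a$.

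\begin{example}
\label{ex:large}
Let $\ell\ge1$, $m=p^2\ell+1$ and $\lambda\in k-\FF_p$. Consider the cover of the $\zeta$-line given by
$$u^p-u=\zeta^m,\qquad z^p-z=\lambda^p\zeta^m+\zeta^{m-p},$$
with $\sigma(u,z)=(u,z+1)$ and $\tau(u,z)=(u-1,z)$. The only branch point is $\infty$. It is totally ramified, with $m_\infty=M_\infty=m$. Put $\beta=\lambda+\zeta^{-1}$ and $w=z-\beta u$. Then $w^p-w=(\beta-\beta^p)u$, so $\ord_x(w)=-m$. Hence the cover is linear, with $\lambda_\infty=\lambda$ and $\delta_\infty=1$.

We have $d_\infty+1\equiv-m\bmod p^2$. For $n=-m$ and $0\le s\le m$ we find $h(s)=\lfloor p^2s/m\rfloor$, which takes each of the values $1,\ldots,p^2-1$ exactly $\ell$ times. By Theorem \ref{thm:main} and Remark \ref{rem:links},
$$\HH^0(X,\Omega_{X/k})\cong k^{\oplus\ell}\;\oplus\;\mm^{\oplus\ell}\;\oplus\;U_\lambda\bigl(2^\ell,3^\ell,\ldots,(p^2-2)^\ell\bigr),$$
and the last summand is indecomposable of dimension $\ell p^2(p^2-3)/2$.

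Deleting the term $\zeta^{m-p}$ gives one of the curves in \cite{G3}. It has the same ramification groups and the same $\lambda_\infty$, but now $\delta_\infty=\infty$. Its module of differentials is $\bigoplus_{a=1}^{p^2-1}U_\lambda(a)^{\oplus\ell}$. Thus the ramification groups alone do not determine the module, even for $p=2$.
\end{example}

Theorem \ref{thm:A} follows from Lemma \ref{lem:two}, Theorem \ref{thm:main} and Example \ref{ex:large}.

\section{Klein four covers of arbitrary curves}
\label{s:klein}

Let $p=2$. We use the names of the indecomposable modules from \cite{BC}, which are recalled in Remark \ref{rem:klein}, and we put $N_{0,\lambda}=0$.

\begin{theorem}
\label{thm:klein}
The isomorphisms $(\ref{eq:mainD})$ and $(\ref{eq:mainO})$ hold for every Klein four cover in characteristic two. Their terms are as follows.
\begin{itemize}
\item[(i)] Let $y$ be totally ramified, and put
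$$a_0=\Bigl\lfloor\frac n4\Bigr\rfloor,\quad a_1=\Bigl\lfloor\frac{n-m_y}4\Bigr\rfloor,\quad a_2=\Bigl\lfloor\frac{n-2M_y}4\Bigr\rfloor,\quad a_3=\Bigl\lfloor\frac{n-m_y-2M_y}4\Bigr\rfloor .$$
Write $a_1-a_2=\ell\delta_y+a$ with $0\le a<\delta_y$, where $\ell=0$ and $a=a_1-a_2$ if $\delta_y=\infty$. Then
$$W_y(n)\cong k^{\oplus(a_0-a_1)}\;\oplus\;N_{2\ell+2,\lambda_y}^{\oplus a}\;\oplus\;N_{2\ell,\lambda_y}^{\oplus(\delta_y-a)}\;\oplus\;M_{3,1}^{\oplus(a_2-a_3)} .$$
\item[(ii)] If $q_y=2$, then $W_y(n)$ is the direct sum of $\lfloor n/2\rfloor-\lfloor(n-m_y)/2\rfloor$ copies of $N_{2,\lambda_y}$.
\item[(iii)] In the second sum in $(\ref{eq:mainO})$, the term for $y$ is $M_{3,1}$ if $q_y=4$, and $N_{2,\lambda_y}$ if $q_y=2$.
\item[(iv)] If there is a totally ramified point, then $Z=0$ and $\gamma=0$. Otherwise $(Z,\gamma)$ is $(M_{5,1},2)$, $(M_{3,1},1)$, $(k,0)$ or $(M_{3,2},0)$, according as there are $0$, $1$, $2$ or $3$ distinct non-trivial inertia groups.
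\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} applies by Lemma \ref{lem:two}. In (i), the function $h$ takes the value $j\in\{1,2,3\}$ on an interval of $a_{j-1}-a_j$ integers. Among the cosets $c$, exactly $a$ meet the interval for $j=2$ in $\ell+1$ points, and the others meet it in $\ell$ points. So (i) follows from Remark \ref{rem:klein}, as do (ii) and (iii).

For (iv), the homology sequence in the proof of Proposition \ref{prop:global} shows that $\Delta_0$ has $\mu=\#\mathcal H-1+\gamma$ minimal generators. Thus $Z$ has dimension $4\mu-\dim_k\Delta_0$ and a socle of dimension $\mu$. In the four cases these two numbers are $(5,2)$, $(3,1)$, $(1,1)$ and $(3,2)$. They identify $Z$, which is indecomposable by Lemma \ref{lem:Z}.
\end{proof}

\begin{remark}
Our $m_y,M_y,\lambda_y$ are those of \cite{BC}. For the same choice of $w$, so is $\delta_y$, except that \cite[Notation 2.10]{BC} uses the value $-1$ when $m_y<M_y$, and the value $0$ when $m_y=M_y$ and our $\delta_y$ exceeds $\lfloor m_y/4\rfloor$. At a totally ramified point we have $d_y=m_y+2M_y+3$. For $n=d_y+1$ this gives
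$$a_0-a_1=\Bigl\lfloor\frac{m_y+2}4\Bigr\rfloor,\qquad a_1-a_2=\frac{M_y-1}2-\Bigl\lfloor\frac{m_y}4\Bigr\rfloor,\qquad a_2-a_3=\Bigl\lfloor\frac{m_y}4\Bigr\rfloor .$$
Hence the formula of \cite[Theorem 3.7]{BC} holds for totally ramified covers of any base curve, after adding $kG^{\oplus g(Y)}$. This answers the question following \cite[Theorem 1.2]{BC}. For the polydifferentials of weight $\nu\ge2$ on a curve of genus at least $2$, one uses $W_y(\nu d_y)$ in (\ref{eq:mainD}).
\end{remark}

\section{Appendix: Characteristic $p$ representations of $\ZZ/p\times\ZZ/p$}
\label{s:app}

\begin{nota}
\label{not:ST}
Let $G=\langle\sigma,\tau\rangle\cong\ZZ/p\times\ZZ/p$ and $\mm=\rad(kG)$. Put $\log g=\sum_{a=1}^{p-1}(-1)^{a-1}(g-1)^a/a$. For $\lambda\in k\cup\{\infty\}$, define
$$(\rho,\rho',\lambda_0)=\begin{cases}(\sigma,\tau,\lambda)&\mbox{if }\lambda\in k-\FF_p,\\ (\sigma,\tau\sigma^{-\lambda},0)&\mbox{if }\lambda\in\FF_p,\\ (\tau,\sigma,0)&\mbox{if }\lambda=\infty,\end{cases}$$
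and let $S=\log\rho'-\lambda_0\log\rho$ and $T=\log\rho$. Then $kG=k[S,T]/(S^p,T^p)$. Modulo $\mm^2$, the element $S$ equals $(\tau-1)-\lambda(\sigma-1)$ if $\lambda\in k$, and $\sigma-1$ if $\lambda=\infty$. So the line spanned by $S$ in $\mm/\mm^2$ determines $\lambda$.
\end{nota}

\begin{definition}
\label{def:U}
Let $h=(h_0,\ldots,h_{\ell-1})$ be integers with $1\le h_0\le\cdots\le h_{\ell-1}\le p^2$. The $kG$-module $U_\lambda(h)$ has a $k$-basis of elements $e_{r,i,j}$, where $0\le r<\ell$, $0\le i,j<p$ and $pi+j<h_r$. The action is
$$Te_{r,i,j}=e_{r,i,j-1},\qquad Se_{r,i,j}=e_{r,i-1,j}+e_{r+1,i,j-1},$$
where terms with a negative index or with first index $\ell$ are zero. The empty sequence gives the zero module.
\end{definition}

The dimension of $U_\lambda(h)$ is $\sum_rh_r$. For every $\lambda$ we have $U_\lambda(1)\cong k$, $U_\lambda(p^2)\cong kG$ and $U_\lambda(p^2-1)\cong\mm$.

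\begin{definition}
\label{def:link}
An interval $[r,r+l]$ of indices, with $l\ge1$, is a \emph{link} of $h$ if there are integers $i,j$ with
$$0\le i<p-l,\qquad l\le j<p,\qquad pi+j<h_r,\qquad h_{r+l}\le p(i+l)+(j-l).$$
Cut $h$ between $h_r$ and $h_{r+1}$ whenever no link contains both $r$ and $r+1$. The resulting subsequences are the \emph{blocks} of $h$. We call $h$ \emph{connected} if it has exactly one block. Every block is connected.
\end{definition}

\begin{remark}
\label{rem:links}
The terms of $h$ within a link lie between $2$ and $p^2-2$. So each term $1$, $p^2-1$ or $p^2$ is a block by itself.

On the other hand, a sequence whose set of values is $\{2,3,\ldots,p^2-2\}$ is connected. Indeed, given $r$, let $a=pi+j$ be the greatest integer below $\min(h_r,p^2-p)$ that is prime to $p$. Then $h_{r+1}\le a+p-1$, so that $[r,r+1]$ is a link, except when $p=3$ and $(h_r,h_{r+1})=(4,5)$. In that case $h_{r+2}\le6$, and $[r,r+2]$ is a link with $(i,j)=(0,2)$.
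\end{remark}

\begin{theorem}
\label{thm:U}
Let $\lambda,\lambda'\in k\cup\{\infty\}$.
\begin{itemize}
\item[(i)] The module $U_\lambda(h)$ is the direct sum of the modules $U_\lambda(h')$, where $h'$ runs over the blocks of $h$.
\item[(ii)] If $h$ is connected, then $U_\lambda(h)$ is indecomposable.
\item[(iii)] If $h,h'$ are connected, then $U_\lambda(h)\cong U_{\lambda'}(h')$ if and only if $h=h'$ and either $\lambda=\lambda'$ or $h$ is one of $(1)$, $(p^2-1)$, $(p^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $V=k[b]/(b^\ell)$ and $P=k[u,v]/(u^p,v^p)$. Let $S,T$ act on $V\otimes_kP$ as $\partial_u,\partial_v$. Put $\nabla=u\partial_v$, so that $\nabla^p=0$. The substitution $v\mapsto v+bu$ is the automorphism $\Gamma=\sum_{l<p}b^l\otimes\nabla^l/l!$. Sending $e_{r,i,j}$ to $\Gamma(b^ru^iv^j)/(i!\,j!)$ identifies $U=U_\lambda(h)$ with the submodule
$$\Gamma\Bigl(\bigoplus_{i,j}V_{i,j}\,u^iv^j\Bigr),\qquad V_{i,j}=\operatorname{span}_k\{b^r:pi+j<h_r\}.$$
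It is graded by the degree in $u,v$, and its socle is $V$.

Let $A=\{\varphi\in\End_k(V):(\varphi\otimes1)U\subseteq U\}$. We claim that $A$ is the image of $E=\End_{kG}(U)$ in $\End_k(V)$. One inclusion is clear. For the other, let $\Phi\in E$ restrict to $\varphi$, and let $z\in U$ be homogeneous of degree $a$. Then $\mm^{a+1}\Phi(z)=0$, so $\Phi(z)$ has degree at most $a$. Applying the operators $S^iT^{a-i}$ shows that its component of degree $a$ is $(\varphi\otimes1)z$. This component lies in $U$, which proves the claim.

Expanding the product gives
$$\Gamma^{-1}(\varphi\otimes1)\Gamma=\sum_{l<p}\varphi^{[l]}\otimes\nabla^l/l!,\qquad\mbox{where }\varphi^{[l]}=\sum_{c=0}^l(-1)^{l-c}\binom lc\,b^{l-c}\varphi\,b^c .$$
The element $\nabla^l(u^iv^j)$ is a non-zero multiple of $u^{i+l}v^{j-l}$ if $l\le j$ and $i+l<p$, and it is zero otherwise. Hence $\varphi\in A$ if and only if
\begin{equation}
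\label{eq:cond}
\varphi^{[l]}(V_{i,j})\subseteq V_{i+l,j-l}\qquad\mbox{whenever }0\le l\le j<p\mbox{ and }0\le i<p-l .
\end{equation}
Grade $\End_k(V)$ by the shift in the exponent of $b$. The conditions (\ref{eq:cond}) are homogeneous, so $A=\bigoplus_aA_a$ is a graded subalgebra. A map of degree zero has the form $b^r\mapsto\epsilon(r)b^r$. It satisfies (\ref{eq:cond}) if and only if
\begin{equation}
\label{eq:diff}
\sum_{c=0}^l(-1)^c\binom lc\epsilon(r+c)=0\qquad\mbox{for every link }[r,r+l].
\end{equation}

We show that (\ref{eq:diff}) holds if and only if $\epsilon$ is constant on every link. Sufficiency is clear. For necessity we use induction on $l$. Let $[r,r+l]$ be a link, with $i,j$ as in Definition \ref{def:link}. Call $c\in\{0,\ldots,l\}$ \emph{inside} if $p(i+c)+(j-c)<h_{r+c}$. Then $0$ is inside and $l$ is not. If $c<c'$, where $c$ is inside and $c'$ is not, then $[r+c,r+c']$ is a link.

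Let $a$ be the greatest element of $\{1,\ldots,l-1\}$ that is not inside, with $a=0$ if there is none. Each of $[r,r+a]$ and $[r+a+1,r+l]$ is a single point or a shorter link. So $\epsilon$ takes constant values $\alpha$ and $\alpha'$ on them. Now (\ref{eq:diff}) reads $\binom{l-1}a(\alpha-\alpha')=0$. Since $l<p$, we get $\alpha=\alpha'$. Thus $A_0$ consists of the functions that are constant on each block.

(i) Suppose $h$ is cut after $h_r$. The indicator function of $\{0,\ldots,r\}$ lies in $A_0$, so it defines an idempotent endomorphism of $U$. Its kernel is $U\cap(b^{r+1}V\otimes P)\cong U_\lambda(h_{r+1},\ldots,h_{\ell-1})$. The quotient of $U$ by this kernel is $U_\lambda(h_0,\ldots,h_r)$. Repeating this proves (i).

(ii) Now $A_0=k$. If $0\ne\varphi\in A_{-a}$ with $a>0$, then $b^a\varphi$ is a non-zero element of $A_0$ that is not invertible, which is impossible. So $A=k\oplus\bigoplus_{a>0}A_a$ is local. An idempotent in $E$ therefore acts on the socle as $0$ or $1$, and hence equals $0$ or $1$.

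(iii) Sufficiency was noted after Definition \ref{def:U}. For necessity, we recover $h$ and $\lambda$ from $U$. By the proof of (ii), and since $b\in A$, we have $b^rV=(\rad E)^rV$. So every isomorphism preserves this flag, and in particular $\ell$. For $0\le r<\ell$, let $\mathfrak c_r$ be the graded subspace of $\bigoplus_a\mm^a/\mm^{a+1}$ whose part of degree $a$ is
$$\{f\in\mm^a/\mm^{a+1}\;:\;fz\in b^{r+1}V\mbox{ for all }z\in U\mbox{ with }\mm^az\subseteq b^rV\}.$$
It depends only on the isomorphism class of $U$. The elements $z$ in question are those of degree at most $a$ whose component of degree $a$ is a combination of elements $e_{r',i',j'}$ with $r'\ge r$. For $i+j=i'+j'=a$, the element $S^iT^je_{r',i',j'}$ is congruent modulo $b^{r+1}V$ to $b^r$ if $(r',i',j')=(r,i,j)$, and to $0$ otherwise. So $\mathfrak c_r$ is spanned by the monomials $S^iT^j$ with $pi+j\ge h_r$. Its codimension is $h_r$, which recovers $h$.

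If $h$ is not one of the three exceptions, then $2\le h_0\le p^2-2$. If $h_0\le p^2-p$, put $a=\lceil h_0/p\rceil$. Then $S^a\in\mathfrak c_0$ and $T^a\notin\mathfrak c_0$, so the linear forms whose $a$-th power lies in $\mathfrak c_0$ are the multiples of $S$. If $h_0>p^2-p$, then $\mathfrak c_0=(S^{p-1}T^j)$ with $j\le p-2$, and the linear forms annihilating it are the multiples of $S$. In both cases we recover $\lambda$.
\end{proof}

\begin{remark}
\label{rem:klein}
For $p=2$ the indecomposable modules are classified; see \cite[\S4]{BC}. Besides $k$ and $kG$, there are two of each odd dimension $2\ell+1\ge3$, namely $M_{2\ell+1,1}$ and $M_{2\ell+1,2}$, with socles of dimension $\ell$ and $\ell+1$. The others are the modules $N_{2\ell,\lambda}$. On these, $\sigma-1$ and $\tau-1$ map a complement of the $\ell$-dimensional socle into the socle. For $\lambda\in k$ they do so by the identity matrix and by a Jordan block with eigenvalue $\lambda$. For $\lambda=\infty$ they do so by a nilpotent Jordan block and by the identity matrix.

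The links are now the intervals $[r,r+1]$ with $h_r=h_{r+1}=2$. So the connected sequences are $(1)$, $(2^\ell)$, $(3)$ and $(4)$. By Definition \ref{def:U}, they give $k$, $N_{2\ell,\lambda}$, $M_{3,1}$ and $kG$, respectively.
\end{remark}

\end{document}
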